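# Three orthogonal lines: a short proof of Kerin's theorem on Eschenburg and Bazaikin spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Kerin's theorem on quasi-positive and almost positive curvature of Eschenburg and Bazaikin spaces by one argument for both families. A zero-curvature plane splits $\mathbb C^3$ or $\mathbb H^3$ into three orthogonal lines, and the theorem can be read off from these lines. The only curvature facts used are O'Neill's inequality and the curvature formula for a bi-invariant metric. The exceptional Aloff–Wallach space, for which the original proof quotes a theorem of Wilking, is covered by the same argument.

## 1. Introduction

Call a point of a Riemannian manifold *positive* if all tangent 2-planes there have positive sectional curvature. A metric with $\sec\ge0$ is *quasi-positively curved* if it has a positive point. It is *almost positively curved* if it has an open dense set of positive points. For an integer matrix $D=\operatorname{diag}(d_r)$ and $z\in S^1$, write $z^D=\operatorname{diag}(z^{d_r})$.

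Let $p,q\in\mathbb Z^3$ have equal sums, and put $P=\operatorname{diag}(p)$ and $Q=\operatorname{diag}(q)$. If the circle action
$$z\cdot A=z^PAz^{-Q}$$
on $\mathrm{SU}(3)$ is free, its quotient is the *Eschenburg space* $E_{p,q}$.

Let $q_1,\dots,q_5$ be odd integers with $\gcd(q_a+q_b,q_c+q_d)=2$ for all distinct $a,b,c,d$, and put $q_6=-(q_1+\dots+q_5)$. These are the conditions for the action
$$(z,C)\cdot B=\operatorname{diag}(z^{q_1},\dots,z^{q_5})\,B\,\operatorname{diag}(C^{-1},z^{q_6})$$
of $S^1\times\mathrm{Sp}(2)$ on $\mathrm{SU}(5)$ to be free modulo the kernel $\{\pm(1,I)\}$. Its quotient is the *Bazaikin space* $B_{q_1,\dots,q_5}$.

**Theorem** (Kerin [K, Theorem A]).

- (i) *Every Eschenburg space admits quasi-positive curvature.*
- (ii) *The space $E_{(1,1,0),(0,0,2)}$ admits almost positive curvature.*
- (iii) *Every Bazaikin space with $q_1,\dots,q_4>0$ admits quasi-positive curvature.*
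- (iv) *The space $B_{1,1,1,1,-1}$ admits almost positive curvature.*

### Previous work

Eschenburg [E] and Bazaikin [B] showed that infinitely many of these spaces admit positive curvature. Kerin builds on Eschenburg's work and on the treatment of Bazaikin spaces by Ziller and by Dearricott and Eschenburg [DE]. His proof has four ingredients.

1. Eschenburg's description of the zero-curvature planes of a deformed metric on $\mathrm{SU}(3)$, which fall into two types.
2. A separate classification for $\mathrm{SU}(5)$, again with two types, using the isomorphisms $\mathrm{SU}(4)\cong\mathrm{Spin}(6)$ and $\mathrm{Sp}(2)\cong\mathrm{Spin}(5)$.
3. The derivation and analysis of four horizontality equations, one for each type.
4. Wilking's theorem [W] that the Aloff–Wallach space $W_{1,-1}=E_{(0,0,0),(0,1,-1)}$ admits almost positive curvature. The first three steps do not reach this space.

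DeVito and Sherman [DS] later extended (iii) to all Bazaikin spaces. DeVito and Johnson [DJ] determined which of Eschenburg's metrics are quasi-positively or almost positively curved. Both papers take Kerin's equations as input, and his is the simplest earlier proof that I know.

### What is new

The contribution is the proof. One elementary statement about commuting matrices, Lemma 2, replaces both classifications. It needs no division into types and no spin isomorphisms, and it gives one equation for each family. It also yields Wilking's result on $W_{1,-1}$ in a few lines, so none of the four ingredients is assumed. Section 5 recovers the extension of DeVito and Sherman and the other two theorems announced in [K].

Several ideas are borrowed. The metrics are Cheeger deformations [C], made on both sides of the group as in Wilking [W], where Kerin deforms on one side. The description of Bazaikin spaces through $\mathrm{SU}(6)/\mathrm{Sp}(3)$ is from Eschenburg, Kollross and Shankar [EKS]. Testing curvature at a diagonal matrix, and the exceptional sets in (ii) and (iv), come from [K]. What we need of these constructions is proved below.

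## 2. Two lemmas

Let $G$ be a compact connected Lie group with a bi-invariant metric, and let $K,H$ be closed subgroups. Orthogonality in $\mathfrak g$ always refers to this metric, and the subscripts $\mathfrak k,\mathfrak h$ denote orthogonal projections.

We use two standard facts. A bi-invariant metric has $\sec(X,Y)=\frac14|[X,Y]|^2$ for orthonormal $X,Y$. In a Riemannian submersion, the curvature of a plane in the base is at least that of its horizontal lift [O].

**Lemma 1.** *Let a compact Lie group $U$ act smoothly on $G$, freely modulo its kernel, by maps of the form $g\mapsto kgh$ with $k\in K$, $h\in H$. Then $G/U$ has a metric with $\sec\ge0$ and the following property. If $[g]$ is not positive, there are linearly independent $X,Y\in\mathfrak g$, orthogonal to $\mathcal V_g=g^{-1}T_g(U\cdot g)$, with*
$$[X,Y]=0,\qquad [X_{\mathfrak h},Y_{\mathfrak h}]=0,\qquad [(\operatorname{Ad}_gX)_{\mathfrak k},(\operatorname{Ad}_gY)_{\mathfrak k}]=0 .$$

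*Proof.* Give $K\times G\times H$ the product bi-invariant metric. The fibres of $\mu(a,g,b)=agb$ are the orbits of the free isometric action $(a,g,b)\mapsto(ak^{-1},kgh^{-1},hb)$ of $K\times H$. So $\mu$ induces a new metric on $G$. The maps $g\mapsto kgh$ preserve this metric, since they lift to the isometries $(a,g,b)\mapsto(ka,g,bh)$. We obtain a Riemannian submersion $K\times G\times H\to G/U$, whose base has $\sec\ge0$.

After left translation, the differential of $\mu$ at $(1,g,1)$ is
$$D(\alpha,\xi,\beta)=\operatorname{Ad}_{g^{-1}}\alpha+\xi+\beta .$$
Its adjoint for the bi-invariant metrics is $D^*X=((\operatorname{Ad}_gX)_{\mathfrak k},X,X_{\mathfrak h})$. The vertical space of the submersion is $D^{-1}(\mathcal V_g)$, so the horizontal space is $D^*(\mathcal V_g^\perp)$. A zero-curvature plane at $[g]$ therefore lifts to a plane spanned by commuting vectors $D^*X,D^*Y$ with $X,Y\perp\mathcal V_g$. ∎

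To prove almost positive curvature, it suffices to find a real-analytic function on $G$, not identically zero, that vanishes at $g$ whenever $[g]$ is not positive. The complement of its zero set is open and dense, and so is the image of that complement in $G/U$.

Now let $n=3$ or $6$, and put
$$G=\mathrm{SU}(n),\qquad K=\mathrm S(\mathrm U(n-1)\times\mathrm U(1)),\qquad \langle X,Y\rangle=-\operatorname{tr}(XY).$$
Projection onto $\mathfrak k$ deletes the off-diagonal entries of the last row and column.

On $\mathbb C^6$ let $J$ be the conjugate-linear isometry with
$$J^2=-I,\qquad Je_1=e_3,\quad Je_2=e_4,\quad Je_5=e_6 .$$
The unitary matrices commuting with $J$ form $\mathrm{Sp}(3)\subset\mathrm{SU}(6)$.

A *line* in $\mathbb C^3$ means a complex line. A *line* in $\mathbb C^6$ means a quaternionic line $\operatorname{span}_{\mathbb C}(v,Jv)$ with $v\neq0$. The orthogonal complement of a $J$-invariant complex subspace is $J$-invariant, so every such subspace is an orthogonal sum of lines.

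**Lemma 2** (three lines). *Let $X,Y\in\mathfrak{su}(n)$ be linearly independent and commute. If $n=6$, assume that they are orthogonal to $\mathfrak{sp}(3)$. Then $\mathbb C^n$ is an orthogonal sum of three lines $L_1,L_2,L_3$, with orthogonal projections $\Pi_1,\Pi_2,\Pi_3$, such that:*

- (a) *If $V$ is traceless Hermitian and $iV\perp X,Y$, then $\operatorname{tr}(V\Pi_j)=0$ for every $j$.*
- (b) *If $g\in G$ and $[(\operatorname{Ad}_gX)_{\mathfrak k},(\operatorname{Ad}_gY)_{\mathfrak k}]=0$, then $gL_j\perp e_n$ for some $j$.*

*Proof.* If $n=6$, the map $Z\mapsto JZJ^{-1}$ is an orthogonal involution of $\mathfrak{su}(6)$ with fixed space $\mathfrak{sp}(3)$. Hence $X,Y$ anticommute with $J$. The Hermitian matrices $iX,iY$ then commute with $J$, so their joint eigenspaces are $J$-invariant.

For either $n$, split the joint eigenspaces of $iX,iY$ into orthogonal lines. This gives $L_1,L_2,L_3$. The matrices $I,iX,iY$ are real combinations of the $\Pi_j$. They are linearly independent, because $X,Y$ are independent and traceless. Hence
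$$\operatorname{span}_{\mathbb R}(I,iX,iY)=\operatorname{span}_{\mathbb R}(\Pi_1,\Pi_2,\Pi_3).\tag{$*$}$$
This proves (a).

For (b), write
$$\operatorname{Ad}_gX=\begin{pmatrix}X'&x\\-x^*&\alpha\end{pmatrix},\qquad \operatorname{Ad}_gY=\begin{pmatrix}Y'&y\\-y^*&\beta\end{pmatrix},\qquad x,y\in\mathbb C^{n-1}.$$
These matrices commute, and $[X',Y']=0$ by hypothesis. The upper left block of their commutator gives $xy^*=yx^*$, so $x,y$ are linearly dependent over $\mathbb C$. Thus the last columns of $I,\operatorname{Ad}_gX,\operatorname{Ad}_gY$ are dependent. By $(*)$, so are the three vectors $g\Pi_jg^{-1}e_n$. These vectors are pairwise orthogonal, so one of them is zero. ∎

## 3. Eschenburg spaces

Apply Lemma 1 with $n=3$ and $H=K$. The circle acts by maps of the required form, since dividing $z^P$ and $z^Q$ by a cube root of their common determinant puts both in $K$.

The space $\mathcal V_A$ is spanned by $iV$, where $V=A^{-1}PA-Q$. If $\Pi$ is the projection onto a unit vector $v$, then $\operatorname{tr}(V\Pi)$ equals
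$$f_A(v)=\sum_r p_r|(Av)_r|^2-\sum_r q_r|v_r|^2 .$$
Lemma 2, with (b) applied for both $g=I$ and $g=A$, gives the following.

> **(E)** If $[A]$ is not positive, then $f_A$ vanishes on each vector of some orthonormal basis of $\mathbb C^3$. This basis contains a vector $u$ with $u_3=0$ and a vector $w$, possibly equal to $u$, with $(Aw)_3=0$.

Write $A=(a_{rs})$.

**Proof of (ii).** Suppose that $[A]$ is not positive. Then
$$0=f_A(u)=|(Au)_1|^2+|(Au)_2|^2,$$
so $Au$ is a nonzero multiple of $e_3$. Since $Au\perp Ae_3$, we get $a_{33}=0$. The function $a_{33}$ is real-analytic and not identically zero. ∎

**Proof of (i).** We may permute $p$ or $q$ (multiply $A$ by signed permutation matrices), interchange them (invert $A$), or add one integer to all six entries. None of these changes the diffeomorphism type. By freeness, $p$ is not a permutation of $q$.

We can arrange that either $p_r\ne q_r$ for all $r$, or $p=0$ and $q=(0,c,-c)$ with $c\neq0$. Indeed, if some $p_r=q_r$, normalize to $p=(0,a,b)$ and $q=(0,c,d)$. The sets $\{a,b\}$ and $\{c,d\}$ are disjoint, since $a+b=c+d$ and $p$ is not a permutation of $q$. If $p$ or $q$ is zero, we have the second alternative, after interchanging them if necessary. Otherwise we may assume $a,c\ne0$, and reordering $q$ as $(c,0,d)$ gives the first.

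*Case 1: $p_r\ne q_r$ for all $r$.* Two of the three differences $p_r-q_r$ have the same sign, and we may take them to be the first two. For every unit vector $u$ with $u_3=0$,
$$f_I(u)=(p_1-q_1)|u_1|^2+(p_2-q_2)|u_2|^2\ne0 .$$
By (E), the point $[I]$ is positive.

*Case 2: $p=0$ and $q=(0,c,-c)$.* This is $W_{1,-1}$, and $f_A(v)=c(|v_3|^2-|v_2|^2)$. Suppose that $[A]$ is not positive. In (E), $u$ must be a multiple of $e_1$. If $w=u$, then $a_{31}=0$. Otherwise $w=(0,w_2,w_3)$ with $|w_2|=|w_3|\neq0$, and $(Aw)_3=0$ gives $|a_{32}|=|a_{33}|$. In both cases
$$a_{31}\bigl(|a_{32}|^2-|a_{33}|^2\bigr)=0 .$$
This real-analytic function is not identically zero, because every unit vector is the last row of some $A\in\mathrm{SU}(3)$. So the metric is almost positively curved. ∎

## 4. Bazaikin spaces

Put $Q=\operatorname{diag}(q_1,\dots,q_6)$, which is traceless. An element of $\mathrm{Sp}(3)$ that fixes $e_6$ also fixes $e_5$, and so lies in $\mathrm{Sp}(2)$. Hence $B\mapsto\operatorname{diag}(B,1)$ induces an embedding
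$$\mathrm{SU}(5)/\mathrm{Sp}(2)\longrightarrow\mathrm{SU}(6)/\mathrm{Sp}(3).$$
Both sides are closed connected 14-manifolds, so this is a diffeomorphism. It carries the circle action to left multiplication by $z^Q$, because
$$\operatorname{diag}\bigl((z,I)\cdot B,\,1\bigr)=z^Q\operatorname{diag}(B,1)\operatorname{diag}(1,1,1,1,z^{q_6},z^{-q_6})$$
and the last factor lies in $\mathrm{Sp}(3)$. Thus $B_{q_1,\dots,q_5}$ is the quotient of $\mathrm{SU}(6)$ by the action $g\mapsto z^Qgh^{-1}$ of $S^1\times\mathrm{Sp}(3)$, which is again free modulo $\{\pm(1,I)\}$.

Apply Lemma 1 with $n=6$ and $H=\mathrm{Sp}(3)$. Here $\mathcal V_g=\mathfrak{sp}(3)+\mathbb R\,iV$ with $V=g^{-1}Qg$. If $[g]$ is not positive, Lemma 2 gives a line $L$, with projection $\Pi$, such that $gL\perp e_6$ and $\operatorname{tr}(Q\,g\Pi g^{-1})=0$. Let $t_r=|\Pi g^{-1}e_r|^2$ be the diagonal entries of the rank-two projection $g\Pi g^{-1}$. Then $t_6=0$, and we have the following.

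> **(B)** If $[g]$ is not positive, there is a line $L\perp g^{-1}e_6$ for which
> $$\sum_{r=1}^5q_rt_r=0,\qquad \sum_{r=1}^5t_r=2,\qquad 0\le t_r\le1 .$$

**Proof of (iii).** Take $g=I$. A line orthogonal to $e_6$ is also orthogonal to $e_5=-Je_6$, so $t_5=0$. Since $q_1,\dots,q_4>0$, the conditions in (B) cannot hold. Hence $[I]$ is positive. ∎

**Proof of (iv).** Suppose that $[g]$ is not positive. Then (B) gives $2-2t_5=0$, so $g^{-1}e_5\in L$. Hence $Jg^{-1}e_5\in L$, and
$$\langle Jg^{-1}e_5,\;g^{-1}e_6\rangle=0 .$$
This Hermitian product is real-analytic in $g$ and equals $1$ at $g=I$. ∎

The Theorem is proved.

## 5. Further consequences

The results in this section are known, and none is needed above.

**Every Bazaikin space admits quasi-positive curvature** [DS]. At $g=I$ we have $t_1=t_3$, $t_2=t_4$ and $t_5=0$, because $\Pi$ commutes with $J$. By (B), the point $[I]$ is positive whenever $(q_1+q_3)(q_2+q_4)>0$. In the $\mathrm{SU}(6)$ description we may permute all six weights, so we need two disjoint pairs whose sums are nonzero and have the same sign.

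This is clear if four weights have the same sign. Otherwise three are positive and three are negative. The gcd condition excludes $(m,m,m,-m,-m,-m)$ and its permutations, so some positive and some negative weight have nonzero sum. For the second pair, take the two remaining weights that have the sign of this sum.

**The classical criteria for positive curvature** [E, B, DE]. If $q_1,q_2$ are both below $\min p_r$ or both above $\max p_r$, then $f_A(u)\ne0$ for all unit $u\perp e_3$. So $E_{p,q}$ is positively curved. In (B), the sum $\sum q_rt_r$ is at least the sum of the two smallest of $q_1,\dots,q_5$. So $B_{q_1,\dots,q_5}$ is positively curved if $q_r+q_s>0$ for all $r<s\le5$.

**Almost positively curved orbifolds** [K, Theorem C]. Lemma 1 also holds for actions with finite stabilizers, by applying O'Neill's inequality in orbifold charts.

First let $q_1<q_2=p_1<p_2\le p_3<q_3$. The stabilizers on $\mathrm{SU}(3)$ are finite, since $p$ is not a permutation of $q$. In (E),
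$$0=f_A(u)\ge\sum_r(p_r-p_1)|(Au)_r|^2 .$$
Thus $Au\in\mathbb Ce_1$, and so $a_{13}=0$. The orbifold $E_{p,q}$ is therefore almost positively curved.

Next, following Kerin, let $c\ge2$ be even and let $T^2$ act on $G=S^3\times S^3$ by $(g_1,g_2)\mapsto(zg_1\bar w,\,z^cg_2\bar w)$. An element with a fixed point satisfies $z,z^c\in\{w,\bar w\}$, so the stabilizers are finite. At $(1,1)$ and $(1,j)$ they have the coprime orders $c-1$ and $c+1$. The action is therefore effective, and infinitely many different orbifolds occur as $c$ varies.

Apply Lemma 1 with $K=G$ and $H=\Delta S^3$. The first two bracket conditions force $X,Y$ to span $\mathbb R(v,0)+\mathbb R(0,v)$ for some nonzero $v\in\operatorname{Im}\mathbb H$. Orthogonality to $\mathcal V_g$ gives $v\perp i,\ \bar g_1ig_1,\ \bar g_2ig_2$. So the determinant of these three vectors vanishes whenever $[g]$ is not positive. It is not identically zero, and these orbifolds are almost positively curved.

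**Infinitely many examples with one cohomology ring** [K, Theorem B]. As in [K], this uses the following results of Florit and Ziller [FZ]. The nonzero integral cohomology groups of a Bazaikin space are $\mathbb Z$ in degrees $0,2,4,9,11,13$ and $\mathbb Z_s$ in degrees $6,8$. Here $8s=|\sigma_3(q_1,\dots,q_6)|$, where $\sigma_3$ is the third elementary symmetric polynomial. If $x$ generates $H^2$, then $x^2$ generates $H^4$. The first Pontryagin class is $\frac12\bigl(\sum_{r=1}^6q_r^2\bigr)x^2$, and its coefficient is a homeomorphism invariant.

For odd $m\ge1$, the space $B_{1,1,1,m,-m}$ admits quasi-positive curvature by (iii). It has $s=1$, so by Poincaré duality its cohomology ring is that of $\mathbb{CP}^2\times S^9$. Its first Pontryagin class is $(6+m^2)x^2$, so these spaces are pairwise non-homeomorphic.
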